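\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{slashed}

\begin{document}

\title{Dark Charge Screening and the Neutron Star Limit on Neutron Dark Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark decay of the neutron fills neutron stars with dark fermions. The standard way to reconcile it with two-solar-mass pulsars is to let these fermions repel each other through a dark photon. We show that this remedy fails in the minimal gauge-invariant models, because the scalar that balances the dark charge in the decay condenses and screens the repulsion. For any dark photon mass and coupling, and for a scalar quartic coupling $\lambda\le2$, no star has the mass and radius of PSR J0740+6620. The proof is analytic and restricts the nuclear equation of state only below about three times saturation density. A scalar of fractional dark charge suppresses the screening, and we give a renormalizable example.
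\end{abstract}

\maketitle

\section{Introduction}

Trapped neutrons disappear with a lifetime of $878.4\pm0.5$~s \cite{PDG}, while experiments that count protons from a neutron beam obtain $888.0\pm2.0$~s \cite{beam}. The difference amounts to a width
\begin{equation*}
\Delta\Gamma\simeq8.1\times10^{-30}\ {\rm GeV}.
\end{equation*}
Fornal and Grinstein attributed it to a decay into dark particles, such as $n\to\chi\phi$ \cite{FG}. This interpretation is in tension with the $\beta$ asymmetry \cite{CMS} and with an electron-counting beam experiment \cite{JPARC}. We do not address that tension. Our argument applies to any dark width large enough to bring a neutron star into chemical equilibrium.

In such a star, a free fermion $\chi$ of nearly the neutron mass lowers the maximum mass to $0.7$--$0.8\,M_\odot$ \cite{McKeen,Baym,Motta}. McKeen {\it et al.} pointed out that vector exchange could supply the missing pressure \cite{McKeen}. Cline and Cornell built a renormalizable model of this kind and concluded that $2\,M_\odot$ is reached if the dark photon mass and coupling obey
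\begin{equation}\label{CC}
f\equiv m_A/g\lesssim(45\text{--}60)\ {\rm MeV},
\end{equation}
depending on the nuclear equation of state \cite{CC}. The same treatment of the repulsion underlies later studies \cite{Husain,review}, up to the present \cite{Arvikar}.

We show that Eq.\,(\ref{CC}) is not sufficient, however small $f$ is. The neutron carries no dark charge, so its decay vertex must contain a field whose charge is opposite to that of $\chi$. In the minimal models this field is a light scalar, and it condenses in the star. We derive the resulting equation of state, bound its softness independently of $g$ and $m_A$, and prove that it cannot support the heavy pulsar PSR J0740+6620 for $\lambda\le2$. This excludes the benchmark of Ref.\,\cite{CC} and the gauged version of the $n\to\chi\phi$ benchmark of Ref.\,\cite{FG}.

The growth of a Higgs field with fermion density was discovered by Linde \cite{Linde}, and charged condensates that neutralize fermions were studied in Ref.\,\cite{GR}. For neutron decay, Baym {\it et al.} noted that their analysis assumes $\phi$ to carry no conserved charge \cite{Baym}. Dark charge neutrality was imposed for a long-range force in Ref.\,\cite{FU}, and the quartic coupling of a heavy scalar baryon was constrained in Ref.\,\cite{HZ}. To our knowledge, the screening of the vector repulsion has not been taken into account.

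\section{Neutron dark decay}

\noindent{\emph{Nuclear physics bounds}}\\
The stability of $^9$Be confines the total mass of the final state to \cite{FG,PR}
\begin{equation}\label{window}
937.993\ {\rm MeV}<M_f<m_n=939.565\ {\rm MeV}.
\end{equation}
We take the usual case in which $\chi$ carries almost all of this mass. An emitted boson is then lighter than $1.6$~MeV.

\vspace{2mm}
\noindent{\emph{Neutron star constraints}}\\
In equilibrium, $\chi$ and the neutron share a chemical potential $\mu$. Let $n=k^3/3\pi^2$ be the density of $\chi$, $E_F=(m_\chi^2+k^2)^{1/2}$ its Fermi energy, and $V=gA_0$ the vector potential. Then
\begin{equation}\label{mu}
\mu=E_F+V .
\end{equation}
The bound (\ref{CC}) rests on the relation
\begin{equation}\label{old}
n=f^2V,
\end{equation}
according to which $\chi$ disappears from the star as $f\to0$.

\vspace{2mm}
\noindent{\emph{Gauge invariance}}\\
Give $\chi$ dark charge $+1$. A vertex $\bar n\chi\phi$ then requires a complex scalar of charge $-1$, and the dark sector is described by
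\begin{align}\label{L}
\mathcal L={}&\bar\chi(i\slashed D-m_\chi)\chi+|D\phi|^2-m_\phi^2|\phi|^2-\lambda|\phi|^4\nonumber\\
&-\tfrac14F'^2+\tfrac12m_S^2A^2 ,
\end{align}
where $m_S\ge0$ is an optional Stueckelberg mass. For $m_\phi^2\geq0$ the decay is $n\to\chi\phi$. For $m_\phi^2<0$ the scalar is a dark Higgs field and the decay is $n\to\chi A$.

We use the approximations that lead to Eq.\,(\ref{CC}): zero temperature, tree-level mean fields, and a force range much shorter than the stellar radius. The decay vertex serves only to establish equilibrium. The scalar is free to leave the star, so its chemical potential is set to zero. Gravitational trapping could change this only by an amount of order $m_\phi$.

\section{Model-independent analysis}

\subsection{Screening}

With $f_S=m_S/g$ and $P_F$ the free Fermi pressure, the dark pressure is the stationary value of
\begin{equation*}
P_F(\mu-V)+\tfrac12f_S^2V^2+(V^2-m_\phi^2)|\phi|^2-\lambda|\phi|^4 .
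\end{equation*}
Varying $|\phi|$ gives $|\phi|^2=(V^2-m_\phi^2)_+/2\lambda$, where $(\cdot)_+$ denotes the positive part. Varying $V$ then gives
\begin{equation}\label{new}
n=f_S^2V+\frac{V\,(V^2-m_\phi^2)_+}{\lambda}
\end{equation}
in place of Eq.\,(\ref{old}).

For $m_\phi^2>0$, the scalar condenses as soon as $V$ exceeds $m_\phi<1.6$~MeV. The potential that repels $\chi$ attracts $\phi$ and cancels from the energy balance of the decay, so the slow scalars do not escape. In the Higgs phase with $m_S=0$, the Higgs mass is $m_h^2=2\lambda f^2$ and Eq.\,(\ref{new}) reads
\begin{equation}\label{higgs}
n=f^2V\left(1+2V^2/m_h^2\right).
\end{equation}
Equation (\ref{old}) therefore requires $m_h\gg V$, while blocking the decay in the core requires $V$ of several hundred MeV.

\subsection{Minimal softening}

We measure softness by
\begin{equation}
S=\mu^2\frac{dn}{d\mu}=\frac{\rho+P}{c_s^2},
\end{equation}
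where $\rho$ is the energy density and $c_s$ the sound speed. At a common $\mu$, the nuclear and dark contributions add: $S=S_N+S_\chi$. Define $c=(\lambda/3\pi^2)^{1/3}$ and
\begin{equation}\label{Sstar}
S_\lambda(\mu)=\frac{\mu^2k^2}{\pi^2(v+c)},\qquad \sqrt{m_n^2+k^2}+ck=\mu ,
\end{equation}
where $v$ is the Fermi velocity. Since $k^2/(v+c)$ increases with $k$, the function $S_\lambda$ decreases with $\lambda$.

We claim that, for $\lambda\le\lambda_0$ with $\lambda_0\ge1$ and for $\mu\ge m_n+3$~MeV,
\begin{equation}\label{bound}
S_\chi(\mu)\ge S_{\lambda_0}(\mu)\quad\text{for all }g\text{ and }m_A .
\end{equation}
Here we replace $m_\chi$ by $m_n$ in the kinetic energy, an error below $0.3\%$. By Eq.\,(\ref{window}), the true threshold lies below $m_n$, which only increases $k$.

To prove the claim, note that Eq.\,(\ref{mu}) gives
\begin{equation}\label{dmu}
d\mu/dn=\pi^2v/k^2+dV/dn .
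\end{equation}
Where the condensate is present, put $\bar f^2=f_S^2-m_\phi^2/\lambda$ and $\sigma=\lambda\bar f^2/V^2$. Then
\begin{equation*}
ck=V(1+\sigma)^{1/3},\qquad dn/dV=V^2(3+\sigma)/\lambda .
\end{equation*}
There are three cases.

(i) $\bar f^2\ge0$. At $\bar f=0$ we have $V=ck$, which reproduces Eq.\,(\ref{Sstar}). Differentiating Eqs.\,(\ref{mu}) and (\ref{new}) at fixed $\mu$ gives
\begin{equation*}
\left(\frac{\partial n}{\partial\bar f^2}\right)_{\!\mu}
=\left[\frac1V+\frac{3+\sigma}{3c^2E_F(1+\sigma)^{1/3}}\right]^{-1}.
\end{equation*}
As $\mu$ grows, $V$ and $E_F$ increase and $\sigma$ decreases. The ratio $(3+\sigma)/(1+\sigma)^{1/3}$ is increasing for $\sigma\ge0$, so the bracket decreases. Hence $\partial^2n/\partial\mu\,\partial\bar f^2\ge0$, and $S_\chi$ is smallest at $\bar f=0$.

(ii) $\bar f^2<0$, which requires $m_\phi^2>0$. For $-1<\sigma<0$ we have $3+\sigma\ge3(1+\sigma)^{2/3}$, so $dV/dn\le\pi^2c/k^2$. Also $(V-m_\phi)^3\le\lambda n$, so $V\le ck+m_\phi$. Since $m_\chi+m_\phi<m_n$, the Fermi momentum is at least that of Eq.\,(\ref{Sstar}), and Eq.\,(\ref{dmu}) gives the claim.

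(iii) No condensate, $V\le m_\phi$. Again $k$ is at least that of Eq.\,(\ref{Sstar}), and moreover $k>75$~MeV. Thus $dV/dn=V/n\le3\pi^2m_\phi/k^3<0.07\,\pi^2/k^2$. This suffices, because $c>0.32$ for $\lambda_0\geq1$.

\subsection{Stellar equilibrium}

Consider a static, spherical perfect fluid in general relativity, with a regular center and $P\ge0$. Let a ball of radius $R$ have mass $M$ and boundary chemical potential $\mu_R$. Define
\begin{gather}
y=\sqrt{1-2GM/R},\quad z=\frac1y-1,\quad \zeta=1-\frac{\mu_R}{\mu},\nonumber\\
H(\eta)=\max_{0\le t\le1}15\,t(1-t)(1+t\eta)^4 .\label{H}
\end{gather}
The function $H$ is increasing and convex. Its maximizer is the positive root of $6\eta t^2+(2-5\eta)t=1$, and lies below $5/6$.

\emph{No such ball exists if, for all $\mu\ge\mu_R$,}
\begin{equation}\label{crit}
K\equiv\frac{8\pi GR^2}{1+y}\,S(\mu)>H(\zeta/z).
\end{equation}

We first reduce the Einstein equations to an integral inequality. Set $G=1$, $x=r^2/R^2$, $w=m(r)R^2/r^3$ and $Y=\sqrt{1-2wx}$. Hydrostatic equilibrium makes the lapse, normalized at $R$, equal to $N=\mu_R/\mu=1-\zeta$. Buchdahl's form of the field equations is \cite{Buchdahl}
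\begin{equation}\label{buch}
p\equiv Y\frac{dN}{dx}=N\,\frac{w+4\pi R^2P}{2Y},\qquad
Y\frac{dp}{dx}=\frac N2\frac{dw}{dx},
\end{equation}
and the mass equation gives
\begin{equation}\label{w}
-\frac{dw}{dx}=\frac{2\pi R^2}{x^{5/2}}\int_0^x x_1^{3/2}\,(-d\rho).
\end{equation}

Since $p>0$, the lapse increases outward and $\rho$ and $w$ decrease. Therefore $Y\le Y_0\equiv\sqrt{1-2xM/R}$. From $d\rho=\mu\,dn$ we have $-N\,d\rho=S\,p\,dx/Y$. Density jumps add positive terms to Eq.\,(\ref{w}) and only strengthen what follows. Using $N(x)\ge N(x_1)$ in Eq.\,(\ref{w}) and integrating Eq.\,(\ref{buch}) inward, we find
\begin{equation*}
p(x)\ge\frac{M}{2Ry}+\pi R^2\!\int_x^1\!\frac{dx_1}{Y_0\,x_1^{5/2}}\int_0^{x_1}\!\frac{dx_2}{Y_0}\,x_2^{3/2}Sp ,
\end{equation*}
together with $\zeta\ge\int_x^1p\,dx/Y_0$.

Now put $s=(1-Y_0)/(1-y)$, $\xi=2/(1+y)$ and $h=\xi p$, so that $dx/Y_0=\xi\,ds$. The ratio $x/s=(1+Y_0)/(1+y)$ decreases from $\xi$ to $1$. For $x_2\le x_1$ this gives $x_2^{3/2}x_1^{-5/2}\ge s_2^{3/2}s_1^{-5/2}/\xi$. The two inequalities become
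\begin{equation}\label{ineq}
h\ge\frac z2+\mathcal G[Kh],\qquad \zeta\ge\int_s^1h\,ds ,
\end{equation}
where
\begin{equation*}
\mathcal G[\varphi](s)=\frac14\int_s^1\frac{ds_1}{s_1^{5/2}}\int_0^{s_1}ds_2\,s_2^{3/2}\varphi(s_2).
\end{equation*}
The operator $\mathcal G$ preserves positivity and inverts $-(4s\,\partial_s^2+10\,\partial_s)$ on regular functions that vanish at $s=1$.

We next compare $h$ with Plummer spheres \cite{Plummer}, using the sweeping method for elliptic inequalities \cite{Sattinger}. For $0\le t<1$, let
\begin{equation*}
h_t=\tfrac z2D^{-3/2},\qquad D=1-t+ts .
\end{equation*}
Then $\zeta_t\equiv\int_s^1h_t\,ds$ obeys $1+t\zeta_t/z=D^{-1/2}$. Differentiation shows that $h_t=z/2+\mathcal G[K_th_t]$, with
\begin{equation*}
K_t=15\,t(1-t)D^{-2}\le H(\zeta_t/z).
\end{equation*}

Suppose that a ball satisfying Eq.\,(\ref{crit}) exists. Its range of $\mu$ is compact, so $K\ge(1+\delta)H(\zeta/z)$ for some $\delta>0$. Since $H\ge15/4$, Eq.\,(\ref{ineq}) gives $h-z/2\ge3z(1-s)/16$. Thus $h\ge h_t$ for small $t>0$.

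Whenever $h\ge h_t$, we have $\zeta\ge\zeta_t$, hence $K\ge(1+\delta)K_t$, and hence
\begin{equation*}
h-z/2\ge(1+\delta)(h_t-z/2).
\end{equation*}
For $t>0$, the ratio $(h_{t'}-z/2)/(h_t-z/2)$ tends to $1$ uniformly in $s$ as $t'\to t$. The inequality $h\ge h_{t'}$ therefore extends to some $t'>t$. It is also preserved under limits, so it holds for all $t<1$. But $h_t(0)\to\infty$ as $t\to1$, while $h(0)$ is finite. This contradiction proves the criterion.

\subsection{PSR J0740+6620}

This pulsar has a mass of $2.073\pm0.069\,M_\odot$ and a radius of $12.49^{+1.28}_{-0.88}$~km, with radii below $11.15$~km excluded at $95\%$ probability \cite{Salmi}. We neglect its rotation. We choose $\mu_R=m_n+3$~MeV and consider
\begin{equation}\label{MR}
M\ge2\,M_\odot,\qquad 10.9\ {\rm km}\le R\le15\ {\rm km}.
\end{equation}
The crust outside this ball has negligible mass and a thickness of about $R^2y^2\ln(\mu_R/930\,{\rm MeV})/GM$. At $2\,M_\odot$, Eq.\,(\ref{MR}) thus covers stellar radii from $11.15$ to $15.6$~km.

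At fixed $R$, the criterion is hardest to satisfy at $M=2\,M_\odot$, where $0.284\le z\le0.478$. The denominator in
\begin{equation*}
\frac{8\pi GR^2z}{1+y}=\frac{32\pi G^3M^2}{y(1-y)(1+y)^3}
\end{equation*}
is at most $1.0325$, so this quantity is at least $1.124\ {\rm fm^3/GeV}$. Moreover, $zH(\zeta/z)$ is convex in $z$ and is largest at an endpoint. The whole range (\ref{MR}) is therefore excluded if $S$ exceeds
\begin{equation}\label{Sreq}
S_{\rm req}=0.89\ \frac{\rm GeV}{{\rm fm}^3}\times\max_{z=0.284,\,0.478}zH(\zeta/z).
\end{equation}

Combining this with Eq.\,(\ref{bound}) gives our main result. \emph{For $\lambda\le\lambda_0$, and for any $g$ and $m_A$, no star satisfies Eq.\,(\ref{MR}) provided that nuclear matter obeys}
\begin{equation}\label{main}
S_N(\mu)>F_{\lambda_0}(\mu)\equiv S_{\rm req}(\mu)-S_{\lambda_0}(\mu)
\end{equation}
\emph{for $\mu\ge\mu_R$.} Table~\ref{tab} evaluates these closed-form expressions for $\lambda_0=1$ and $2$.

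\begin{table}[t]
\caption{The functions in Eq.\,(\ref{main}), and $S_N$ for two nuclear equations of state, in ${\rm GeV/fm^3}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrrrrr}
$\mu-m_n$ [MeV]&$S_{\rm req}$&$F_1$&$F_2$&UIX&$V_{3\pi}\!+\!V_R$\\\hline
3&1.60&1.59&1.59&2.23&2.15\\
20&1.72&1.62&1.66&4.26&5.48\\
50&1.95&1.49&1.67&2.29&2.88\\
80&2.21&1.27&1.58&1.74&2.16\\
100&2.39&1.08&1.49&1.56&1.92\\
125&2.62&0.81&1.35&1.41&1.73\\
150&2.87&0.50&1.17&1.31&1.60\\
200&3.38&$-0.23$&0.70&1.19&1.45\\
250&4.16&$-0.90$&0.32&1.12&1.37\\
300&5.10&$-1.62$&$-0.08$&1.09&1.32
\end{tabular}
\end{ruledtabular}
\end{table}

Both $F_1$ and $F_2$ stay negative beyond the table. To see this, let $u=\mu/m_n$. Differentiating Eq.\,(\ref{Sstar}) and using $v(1-v^2)\le(v+c)/2$ and $k(v+c)\le m_n(u-1/u)$ gives
\begin{equation*}
\frac{d\ln S_2}{d\zeta}\ge\frac{m_n}{\mu_R}\left[2u+\frac{3u^3}{2(u^2-1)}\right]>7 .
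\end{equation*}
On the other hand, $t<5/6$ in Eq.\,(\ref{H}) implies $d\ln S_{\rm req}/d\zeta\le4/(1.2z+\zeta)$, which is below $6.9$ for $\mu-m_n\ge300$~MeV. Hence $F_1<F_2<0$ there. At these chemical potentials Eq.\,(\ref{main}) follows from $S_N\ge0$. The core may undergo phase transitions or even be incompressible.

At lower $\mu$, Eq.\,(\ref{main}) limits the nuclear sound speed. For example, with $\lambda_0=1$ it asks for $c_s^2\lesssim0.3$ at twice saturation density if $\mu-m_n=100$~MeV there.

The last two columns of the table use the neutron matter energies $E/A=a\bar x^\alpha+b\bar x^\beta$ of Ref.\,\cite{GCR}, where $\bar x$ is the density in units of $0.16\ {\rm fm}^{-3}$. The parameters $(a,\alpha,b,\beta)$ are $(13.4,0.514,5.62,2.436)$ for UIX and $(13.0,0.49,3.21,2.47)$ for $V_{3\pi}+V_R$, with $a$ and $b$ in MeV. These are the fits on which Eq.\,(\ref{CC}) is based. Both satisfy Eq.\,(\ref{main}) for $\lambda_0=2$. The closest approach is for UIX near $110$~MeV, where $S_N=1.49$ and $F_2=1.44$. In both fits, $\mu-m_n=300$~MeV is reached at $\bar x\simeq2.9$--$3.6$.

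\section{Particle physics models}

\subsection{Model A: unit charge}

The $n\to\chi\phi$ model of Ref.\,\cite{FG} has a $U(1)$ symmetry under which $\chi$ and $\phi$ are oppositely charged. Gauging it gives Eq.\,(\ref{L}) with $m_\phi^2\ge0$. With no quartic coupling, Eq.\,(\ref{new}) pins $V$ at $m_\phi$. The fermions then form a free gas, and the limit of $0.7$--$0.8\,M_\odot$ returns for every $g$. Adding a quartic $\lambda\le2$ leaves the model excluded by Eq.\,(\ref{main}).

The model of Ref.\,\cite{CC} is the Higgs phase with $m_S=0$. Its benchmark $m_h=70$~MeV, with $f=45$--$60$~MeV, corresponds to $\lambda=m_h^2/2f^2=0.7$--$1.2$. It too is excluded. To see the size of the effect, take $f=60$~MeV and $\mu-m_n=400$~MeV. Equation (\ref{old}) gives $n=0.16\ {\rm fm}^{-3}$, whereas Eq.\,(\ref{higgs}) gives $1.3\ {\rm fm}^{-3}$.

We have not excluded $\lambda>2$, but such couplings are hard to accommodate. In the absence of large Yukawa couplings, the one-loop running obeys \cite{CW}
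\begin{equation*}
16\pi^2\frac{d\lambda}{d\ln Q}=20\lambda^2-12g^2\lambda+6g^4\ge14\lambda^2 .
\end{equation*}
A value $\lambda>2$ at $Q=0.3$~GeV then produces a Landau pole below $100$~GeV. This is far below the TeV-scale colored scalars that generate the decay in both models.

\subsection{Model B: fractional charge}

The screening is weaker if the Higgs field has charge $-1/\ell$, with $\ell$ an integer. It then feels the potential $V/\ell$, so $|\phi|^2=\langle\phi\rangle^2+V^2/2\ell^2\lambda$. The density $n=2V|\phi|^2/\ell^2$ becomes
\begin{equation}\label{frac}
n=f^2V+\frac{V^3}{\ell^4\lambda},\qquad f=\frac{\sqrt2\,\langle\phi\rangle}{\ell}.
\end{equation}
The effective quartic is $\ell^4\lambda$, which can be large at weak coupling. The commonly used Eq.\,(\ref{old}) is the limit $\ell\to\infty$ at fixed $f$ and $\lambda$.

The decay now requires the operator $\bar n\chi\phi^\ell$. To generate it, add Dirac fermions $\psi_j$ for $j=0,\dots,\ell-1$, with mass $M_\psi$, baryon number one and dark charge $j/\ell$. Writing $\psi_\ell\equiv\chi$, take
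\begin{equation}
\mathcal L\supset\varepsilon_0\,\bar n\psi_0+\kappa\sum_{j=0}^{\ell-1}\bar\psi_j\psi_{j+1}\phi+{\rm h.c.}
\end{equation}
The first term arises from a colored scalar as in Ref.\,\cite{FG}, so the model is renormalizable. Integrating out the $\psi_j$ gives an $n$--$\chi$ mixing of magnitude $\varepsilon=\varepsilon_0[\kappa\langle\phi\rangle/(M_\psi-m_n)]^\ell$. With $\Delta=m_n-m_\chi$, the width is \cite{CC}
\begin{equation}
\Gamma_{n\to\chi A}=\frac{\varepsilon^2\Delta}{2\pi f^2}\left(1-\frac{m_A^2}{\Delta^2}\right)^{3/2}.
\end{equation}

As an example, choose $\ell=4$, $\lambda=1$, $\kappa=0.8$, $f=30$~MeV, $g=10^{-3}$, $M_\psi=1.75$~GeV and $\Delta=0.3$~MeV. This splitting is too small to open the dark decays of $^6$He \cite{He6} or $^{11}$Be \cite{PR}. The width equals $\Delta\Gamma$ for $\varepsilon=1.2\times10^{-5}$~eV, or $\varepsilon_0=0.25$~eV. With the hadronic matrix element $0.0144\ {\rm GeV}^3$ \cite{Aoki}, this corresponds to a quark operator of strength roughly $(7\ {\rm TeV})^{-2}$.

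For $\mu<M_\psi$, the $\psi_j$ are absent from the star and Eq.\,(\ref{frac}) gives $n/V<(55\ {\rm MeV})^2$, up to mixing corrections of several percent. Throughout this range, the dark density lies below that of the unscreened model with $f=60$~MeV, which reaches $2\,M_\odot$ in Ref.\,\cite{CC}. This comparison is our evidence that the example is viable. We have not integrated the stellar structure equations for it or studied its cosmology.

\section{Conclusions}

A dark photon has been regarded as sufficient to protect neutron stars from neutron dark decay. In the minimal models it is not. The scalar required by gauge invariance screens the repulsion, and the dark sector remains at least as soft as Eq.\,(\ref{Sstar}), whatever the gauge coupling and vector mass. For $\lambda\le2$ and nuclear matter obeying Eq.\,(\ref{main}), PSR J0740+6620 could not exist.

The result does not cover a heavy scalar accompanied by a light fermion, or a strongly coupled dark sector. Nor does it affect the proposals based on a repulsion between $\chi$ and neutrons \cite{GKN} or on $n\to\chi\chi\chi$ \cite{Strumia}. Analyses that rely on Eq.\,(\ref{old}) need a non-minimal completion, such as the fractionally charged Higgs field of model B.

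The criterion (\ref{crit}) involves only the susceptibility of the stellar matter. It can be applied in the same way to any new particle in chemical equilibrium with neutrons.

\end{document}
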